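\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\pdb}{\bar{\partial}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\con}{\mathbin{\lrcorner}}
\DeclareMathOperator{\MC}{MC}

\begin{document}

\title[Smoothing degenerate CY via a twisted \v{C}ech complex]
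{Smoothing degenerate Calabi-Yau varieties\\ via a twisted \v{C}ech complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Leung and Ma attached an almost dgBV algebra to a degenerate Calabi-Yau variety with local deformation data, solved its Maurer-Cartan equation, and deduced that smoothings are unobstructed. We give a short proof of these results, under the same hypotheses, which runs in the opposite direction. The smoothing comes first, from a \v{C}ech-de Rham complex whose differential has one extra term, the contraction with the obstruction cocycle. This step needs neither Thom-Whitney resolutions nor a Maurer-Cartan equation. The almost dgBV algebra is then a twist of a genuine one, so its extended Maurer-Cartan equation reduces to the usual one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

By the Bogomolov-Tian-Todorov theorem \cite{Bog,Tian,Tod}, deformations of a compact Calabi-Yau manifold are unobstructed. For a degenerate Calabi-Yau variety $X$, the corresponding problem is to glue prescribed local smoothings to all orders. It was studied for $d$-semistable varieties by Friedman \cite{Fri} and Kawamata-Namikawa \cite{KN}, and for maximally degenerate ones by Kontsevich-Soibelman \cite{KS} and Gross-Siebert \cite{GS11}. Chan, Leung and Ma \cite{CLM} proved a general theorem covering both situations. Felten-Filip-Ruddat \cite{FFR} applied it to toroidal crossing spaces, and Felten-Petracci \cite{FP} and Felten \cite{FelBook} extended it to arbitrary Artinian bases; see also \cite{FZ}.

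In the smooth case one can argue that the obstruction class annihilates de Rham cohomology under contraction, and then contract it with the volume form. This is Kodaira's principle, as developed by Clemens \cite{Cle}, Manetti \cite{Man} and Iacono-Manetti \cite{IM}; crystalline versions are due to Brantner-Taelman \cite{BT} and Zou \cite{Zou}. Such an argument needs a de Rham cohomology over a ring to which the given deformation has not yet been lifted. For a smooth variety this is supplied by the trivial deformation or by crystalline cohomology. A smoothing problem has no trivial deformation, and when the log structure is singular one has only the local models to work with.

The solution in \cite{CLM} is to glue Thom-Whitney resolutions of the local models, to all orders, into an almost differential graded Batalin-Vilkovisky (abbrev.\ dgBV) algebra. One then builds relative and absolute de Rham complexes over it, proves that the Hodge bundle is free, solves a Maurer-Cartan equation with a curvature term, and converts the solution back into transition functions. Felten \cite{Fel,FelBook} made this construction algebraic and more conceptual. To our knowledge, all previous proofs of the theorem follow this route.

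Our observation is that the missing de Rham complex is only needed \emph{one small extension at a time}, and that it can then be written down. Lift the transition maps of a given thickening arbitrarily, and let $o$ be the obstruction cocycle. The resulting \v{C}ech operator $\delta$ does not square to zero: its square is the Lie derivative along $o$. By Cartan's formula,
\begin{equation}\label{eq:intro}
D=\delta\pm(\partial+o\con)
\end{equation}
does square to zero. No higher corrections arise, because $o$ has coefficients in an ideal of square zero. Applying $D$ to local lifts of the volume form shows that $o$ is a coboundary.

\subsection{Main results}

Let $Q$ be a sharp toric monoid, $R=\comp[Q]$, ${}^kR=R/\m^{k+1}$ and $\hat R=\comp[[Q]]$. We work in the abstract setting of \cite{CLM}, recalled in \S\ref{sec:setup}. Thus $X$ has a Stein cover $\{V_\alpha\}$ carrying sheaves ${}^k\G_\alpha$ of polyvector fields on local thickenings. The two hypotheses are those of \cite{CLM}: a local Poincar\'e lemma (Assumption \ref{as:local}) and Hodge-to-de Rham degeneracy (Assumption \ref{as:hodge}).

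\subsubsection{Geometric smoothing (\S\ref{sec:smoothing})}

\begin{theorem}[=Theorem \ref{thm:smoothing}]\label{thm:A}
Under Assumptions \ref{as:local} and \ref{as:hodge}, every geometric gluing of the local thickenings over ${}^kR$ extends to one over $\hat R$, which carries a volume form. In particular, $X$ has a formal smoothing over $\operatorname{Spf}(\hat R)$ with the prescribed local models.
\end{theorem}

The proof uses only \v{C}ech cochains, Cartan's formula and Cartan's Theorem B.

\subsubsection{The almost dgBV algebra and its Maurer-Cartan equation (\S\ref{sec:dgbv} \& \S\ref{sec:mc})}

\begin{theorem}[=Proposition \ref{prop:glue} + Theorem \ref{thm:dgbv}]\label{thm:B}
The Thom-Whitney resolutions of the ${}^k\G_\alpha$ glue to an almost dgBV algebra $(PV^{*,*},\pdb,\Delta,\wedge)$ over $\hat R$: all dgBV identities hold, except that $\pdb^2$ and $\pdb\Delta+\Delta\pdb$ need only vanish modulo $\m$. It is unique up to isomorphism and the addition of inner derivations to $\pdb$ and $\Delta$.
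\end{theorem}

This needs neither assumption. When they do hold, Theorem \ref{thm:A} provides one gluing which is a genuine dgBV algebra, and uniqueness compares every other gluing with it.

\begin{theorem}[=Theorem \ref{thm:mc} + Proposition \ref{prop:back}]\label{thm:C}
Under Assumptions \ref{as:local} and \ref{as:hodge}, the extended Maurer-Cartan equation
\[
(\pdb+t\Delta+[\varphi,\cdot])^2=0,\qquad \varphi\in PV[[t]],
\]
can be solved to all orders, with any prescribed closed first-order term in auxiliary graded parameters. Without these parameters, there is a solution whose value at $t=0$ lies in $PV^{-1,1}$, and any such solution determines a formal smoothing of $X$.
\end{theorem}

Theorems \ref{thm:B} and \ref{thm:C} are \cite[Theorems 1.1 and 1.2]{CLM}, for the same algebra $PV$. No result of \cite{CLM} is used in their proofs. We do not revisit the application to log Frobenius manifolds in \cite[\S6]{CLM}, which requires further hypotheses.

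\subsubsection{Geometric applications}
The local data and both assumptions are known in the two cases below by \cite{Ste,KN,GS10,FFR}, as explained in the running example and \S7 of \cite{CLM}. Given these inputs, Theorem \ref{thm:A} alone yields the following.

\begin{corollary}
A projective $d$-semistable simple normal crossing log Calabi-Yau variety is formally smoothable. So is a toric log Calabi-Yau space satisfying the hypothesis of \cite[Theorem 3.21]{GS10}.
\end{corollary}

\subsubsection{Sources of the ingredients}
What we believe to be new is the use of \eqref{eq:intro} in this problem, and the resulting order of the proof. The operator itself is in the spirit of the twisting cochains of Toledo-Tong \cite{TT}. Lifting de Rham classes by adjoining $u=\log q$ is the method of Katz and Steenbrink \cite{Ste}, and the restriction to monomial curves follows \cite{KN,CLM}. Section \ref{sec:dgbv} is a shortened form of the construction of \cite{CLM}, using Felten's observation \cite{Fel} that it rests on a cohomological vanishing. The use of $e^{\varphi/t}$ in \S\ref{sec:mc} is the standard argument of \cite{BK,Ter,KKP}.

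\section*{Notation Summary}

We write $Q=Q_{\mathbb R}\cap\mathbf K$, where $\mathbf K\neq0$ is a lattice and $Q_{\mathbb R}$ is a strictly convex rational polyhedral cone of full dimension. The ideal $\m\subset R$ is spanned by the monomials $q^m$ with $m\neq0$.

A \emph{base} is a local Artinian $R$-algebra $(A,\m_A)$ with residue field $R/\m$. A \emph{small extension} is a surjection of bases $A'\to A$ whose kernel is killed by $\m_{A'}$. For $N\geq 0$ and a primitive $n\in\mathbf K^\vee$ in the interior of $Q_{\mathbb R}^\vee$, we let $B_{n,N}$ be the base $\comp[q]/(q^{N+1})$, on which $q^m$ acts as $q^{(m,n)}$. An object over $\hat R$ means a compatible system of objects over the ${}^kR$.

We put $V_{\alpha_0\cdots\alpha_s}=V_{\alpha_0}\cap\dots\cap V_{\alpha_s}$. \v{C}ech cochains for this cover are indexed by all tuples, and in formulas we often shorten the index $\alpha_i$ to $i$. Commutators are graded, and tensor products follow the Koszul sign rule.

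\section{The abstract setup}\label{sec:setup}

\subsection{BV algebras and modules}

A \emph{BV algebra} is a unital graded commutative algebra with an operator $\Delta$ of degree $1$ such that $\Delta(1)=0$, $\Delta^2=0$, and
\[
[v,w]:=(-1)^{|v|}\big(\Delta(v\wedge w)-\Delta v\wedge w\big)-v\wedge\Delta w
\]
is a derivation in $w$. The bracket and $\Delta$ then form a dg Lie algebra after a shift of degree. For nilpotent $x$ of degree $0$, the definition gives
\begin{equation}\label{eq:exp}
\Delta(e^x\wedge y)=e^x\wedge\big(\Delta y+[x,y]+(\Delta x+\half[x,x])\wedge y\big).
\end{equation}
A \emph{dgBV algebra} has in addition a derivation $\pdb$ of degree $1$ with $\pdb^2=\pdb\Delta+\Delta\pdb=0$.

A \emph{module} over a BV algebra is a complex $(E,\partial)$ with a graded action $\iota_v=v\con$ of the underlying algebra such that
\begin{equation}\label{eq:cartan}
[\Lie_v,\iota_w]=\iota_{[v,w]},\qquad\text{where }\ \Lie_v:=(-1)^{|v|}[\partial,\iota_v].
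\end{equation}
It follows that $[\partial,\Lie_v]=0$ and $[\Lie_v,\Lie_w]=\Lie_{[v,w]}$. If $v$ has degree $-1$ and coefficients in a nilpotent ideal, we write $\exp(v)$ for the automorphism acting by $e^{[v,\cdot]}$ on the algebra and by $e^{\Lie_v}$ on the module. These automorphisms preserve $\wedge$, $[\cdot,\cdot]$, $\con$ and $\partial$, and they form a group by the Baker-Campbell-Hausdorff formula.

\subsection{The local deformation data}

Let $X$ be a compact complex analytic space of dimension $d$, with a Stein cover $\mathcal V=\{V_\alpha\}$ and a countable basis $\{U_i\}_{i\geq1}$ of Stein open sets. Finite intersections of these sets are Stein. We use the following part of the data of \cite[\S2]{CLM}, writing $\Omega$ for the relative de Rham complex.

\begin{enumerate}
\item[(D1)] On $X$ there is a coherent sheaf of BV algebras ${}^0\G^*$ in degrees $[-d,0]$ with ${}^0\G^0=\mathcal O_X$, such that $\Theta:={}^0\G^{-1}$ acts faithfully on $\mathcal O_X$ by the bracket. There are also a module $({}^0\Omega^*,\partial)$ and a section ${}^0\omega$ of ${}^0\Omega^d$ such that $\con{}^0\omega:({}^0\G^*,\Delta)\to({}^0\Omega^{d+*},\partial)$ is an isomorphism.
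\item[(D2)] On each $V_\alpha$ there are flat ${}^kR$-linear liftings $({}^k\G_\alpha,\Delta_\alpha)$, $({}^k\Omega_\alpha,\partial)$ and ${}^k\omega_\alpha$ of these data, compatible as $k$ varies, and $\con{}^k\omega_\alpha$ is again an isomorphism of complexes.
\item[(D3)] For $U_i\subset V_{\alpha\beta}$ there are ${}^kR$-linear isomorphisms\footnote{Our order of the indices $\alpha,\beta$ is opposite to that of \cite{CLM}.}
\[
{}^k\psi_{\alpha\beta,i}={}^k\psi_{\beta\alpha,i}^{-1}:({}^k\G_\beta,{}^k\Omega_\beta)|_{U_i}\to({}^k\G_\alpha,{}^k\Omega_\alpha)|_{U_i}
\]
which preserve $\wedge$, $[\cdot,\cdot]$, $\con$, $\partial$ and are the identity modulo $\m$. Wherever they are defined, the maps ${}^k\psi_{\alpha\beta,j}$, the composites ${}^k\psi_{\alpha\gamma,i}\circ{}^k\psi_{\gamma\beta,i}$ and the reduction of ${}^{k+1}\psi_{\alpha\beta,i}$ all have the form $\exp(v)\circ{}^k\psi_{\alpha\beta,i}$ with $v\in\m\cdot{}^k\G^{-1}_\alpha$.
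\end{enumerate}

\begin{example}\label{ex:log}
For a $d$-semistable normal crossing variety, $V_\alpha$ is an open subset of the central fiber of a family $\{z_0\cdots z_r=q^m\}$. The sheaves ${}^k\G_\alpha$ and ${}^k\Omega_\alpha$ consist of the relative log polyvector fields and log forms on its $k$-th order neighborhood. Condition (D3) expresses the local uniqueness of log smooth deformations.
\end{example}

For a base $A$, we obtain $\G_{\alpha,A}$, $\Omega_{\alpha,A}$ and $\psi_{\alpha\beta,i}$ by base change from ${}^kR$, for any $k$ with $\m^{k+1}A=0$.

\begin{definition}
An isomorphism $(\G_{\beta,A},\Omega_{\beta,A})\to(\G_{\alpha,A},\Omega_{\alpha,A})$ over an open subset of $V_{\alpha\beta}$ is \emph{admissible} if it is locally of the form $\exp(v)\circ\psi_{\alpha\beta,i}$ with $v\in\m_A\G^{-1}_{\alpha,A}$. A \emph{geometric gluing} over $A$ is a family $g$ of admissible isomorphisms $g_{\alpha\beta}$ on the $V_{\alpha\beta}$ with $g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma}$. A \emph{volume form} on $g$ is a global section of the glued sheaf $\Omega^d$ which lifts ${}^0\omega$.
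\end{definition}

By (D3), admissibility does not depend on $i$ or $k$, and is preserved by composition, inversion and base change. A geometric gluing assembles the $\G^0_{\alpha,A}$ into a flat thickening of $X$ with the prescribed local models. Over $\hat R$, this is what is meant by a formal smoothing.

\begin{lemma}\label{lem:adm}
Let $W\subset V_{\alpha\beta}$ be a Stein open set.
\begin{enumerate}
\item The sheaves $\G_{\alpha,A}$ and $\Omega_{\alpha,A}$ have no higher cohomology on $W$. Their sections over $W$ are free $A$-modules, compatible with base change.
\item Two admissible isomorphisms on $W$ differ by $\exp(v)$ for a unique $v\in\m_A\G^{-1}_{\alpha,A}(W)$, which is determined by their actions on $\G$.
\item Admissible isomorphisms on $W$ lift along small extensions. In particular they exist over every base.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a finite $A$-module $M$, flatness makes $\G_{\alpha,A}\otimes_AM$ an iterated extension of copies of ${}^0\G$. By Cartan's Theorem B it has no higher cohomology on $W$. So the functor $M\mapsto\Gamma(W,\G_{\alpha,A}\otimes_AM)$ is exact. It therefore equals $\G_{\alpha,A}(W)\otimes_AM$, and $\G_{\alpha,A}(W)$ is flat, hence free. The same applies to $\Omega$.

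(2) Locally $v$ exists by definition. The automorphism $e^{[v,\cdot]}$ determines its logarithm $[v,\cdot]$. This determines $v$, as one sees by applying (D1) to the $\m_A$-adic leading term. So the local choices of $v$ are unique and patch together.

(3) If $J$ is the kernel of the extension, lifts exist locally and form a torsor under $J\otimes\Theta$. Now use $H^1(W,\Theta)=0$.
\end{proof}

\subsection{The two assumptions}

The first assumption concerns absolute log forms along monomial curves.

\begin{assum}[local Poincar\'e lemma]\label{as:local}
For each $B=B_{n,N}$ there are modules $(\K_\alpha,\partial)$ over $\G_{\alpha,B}$ with the following properties.
\begin{enumerate}
\item $\K_\alpha$ is a dg module over $B\oplus B\,d\log q$, where $\partial q=q\,d\log q$. Contraction is $B$-bilinear and commutes with $d\log q\wedge$ in the graded sense. There is an exact sequence of modules
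\[
0\to\Omega_{\alpha,B}[-1]\xrightarrow{\ d\log q\wedge\ }\K_\alpha\to\Omega_{\alpha,B}\to0 .
\]
\item The $\psi_{\alpha\beta,i}$ lift to the $\K_\alpha$, preserving these structures. The relations in (D3) at the fixed order $k=N$ hold for the lifts, with the same $v$.
\item Adjoin a variable $u$ of degree $0$ with $\partial u=d\log q$. For every Stein open $W\subset V_\alpha$, the kernel of the map $\K_\alpha(W)[u]\to{}^0\Omega(W)$ which sets $u$, $d\log q$ and $q$ to zero is acyclic.
\end{enumerate}
\end{assum}

This is implied by \cite[Assumption 4.15]{CLM}; of the Poincar\'e lemma stated there, we keep only the clause concerning the kernel. The map in (3) is surjective by Lemma \ref{lem:adm}(1). By (2) and Lemma \ref{lem:adm}(2), admissible isomorphisms over $B$ act on the complexes $\K_\alpha(W)[u]$, compatibly with composition.

Let $(C_0,D)$ be the total \v{C}ech complex of $({}^0\Omega^*,\partial)$ for the cover $\mathcal V$, and let $F^pC_0$ be the subcomplex of cochains with values in ${}^0\Omega^{\geq p}$.

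\begin{assum}[Hodge-to-de Rham degeneracy]\label{as:hodge}
The spectral sequence $H^r(X,{}^0\Omega^p)\Rightarrow\mathbb H^{p+r}(X,{}^0\Omega^*)$ degenerates at $E_1$. Equivalently \cite[1.3.2]{Del}, the maps $H^*(F^pC_0)\to H^*(C_0)$ are injective, that is, $DC_0\cap F^pC_0=D(F^pC_0)$ for all $p$.
\end{assum}

In Example \ref{ex:log}, $\K_\alpha$ is the complex of log forms over $\comp$, and the two assumptions go back to \cite{Ste} and \cite[Lemma 4.1]{KN}.

\section{Smoothing from a twisted \v{C}ech complex}\label{sec:smoothing}

\subsection{The twisted complex}

Fix a small extension $A'\to A$ with kernel $J$. An \emph{almost gluing} is a family $g$ of admissible isomorphisms $g_{\alpha\beta}$ on the $V_{\alpha\beta}$ over $A'$ which reduces to a geometric gluing over $A$. By Lemma \ref{lem:adm}, every geometric gluing over $A$ lifts to an almost gluing, and
\[
g_{01}g_{12}=\exp(o_{012})\,g_{02}\qquad\text{for a unique }o_{012}\in J\otimes\Theta(V_{012}).
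\]

\begin{lemma}\label{lem:obs}
The cochain $o$ is a \v{C}ech cocycle. If it is a coboundary, the gluing over $A$ lifts to a geometric gluing over $A'$.
\end{lemma}

\begin{proof}
Admissible isomorphisms act as the identity on $J\otimes\Theta$, so they commute with $\exp(J\otimes\Theta)$. Expanding $g_{01}g_{12}g_{23}$ in two ways gives $o_{012}+o_{023}=o_{123}+o_{013}$. Replacing $g_{01}$ by $\exp(-v_{01})g_{01}$, with $v_{01}\in J\otimes\Theta(V_{01})$, subtracts the coboundary of $v$ from $o$.
\end{proof}

Let $E_\alpha(W)$ denote either $\Omega_{\alpha,A'}(W)$ or, when $A'=B_{n,N}$, the complex $\K_\alpha(W)[u]$. On
\[
C^s(g,E):=\prod_{\alpha_0,\dots,\alpha_s}E_{\alpha_0}(V_{\alpha_0\cdots\alpha_s})
\]
we let $\partial$ act componentwise, and we define
\begin{align}
(\delta x)_{0\cdots s+1}&:=g_{01}\,x_{1\cdots s+1}+\sum_{i=1}^{s+1}(-1)^ix_{0\cdots\hat\imath\cdots s+1},\label{eq:delta}\\
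(hx)_{0\cdots s+2}&:=o_{012}\con g_{02}\,x_{2\cdots s+2}.\notag
\end{align}
All three operators have total degree $1$.

\begin{prop}\label{prop:D}
The operator $D$, given on $C^s(g,E)$ by $\delta+(-1)^s(\partial+h)$, satisfies $D^2=0$.
\end{prop}

\begin{proof}
For $v\in J\otimes\Theta$, the operators $\iota_v$ and $\Lie_v$ map $E$ into $JE$ and kill $JE$, because $\partial$ preserves $JE$ and $J^2=0$. So any product of two such operators vanishes. In particular $h^2=0$, and $\exp(v)=1+\Lie_v$ on $E$.

In $\delta^2x$, the terms cancel in pairs as usual, except for the two which omit the indices $0$ and $1$. Thus
\[
(\delta^2x)_{0\cdots s+2}=(g_{01}g_{12}-g_{02})\,x_{2\cdots s+2}=\Lie_{o_{012}}\,g_{02}\,x_{2\cdots s+2},
\]
and \eqref{eq:cartan} gives $\delta^2=-(\partial h+h\partial)=-(\partial+h)^2$.

In $\delta hx-h\delta x$, the terms which omit an index $i\geq3$ cancel. The remaining terms are the value on $x_{3\cdots s+3}$ of
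\[
\iota_{o_{123}}g_{01}g_{13}-\iota_{o_{023}}g_{03}+\iota_{o_{013}}g_{03}-\iota_{o_{012}}g_{02}g_{23}
=\iota_{o_{123}-o_{023}+o_{013}-o_{012}}\,g_{03}=0 .
\]
Since also $\delta\partial=\partial\delta$, the signs $(-1)^s$ make the cross terms in $D^2$ cancel. Hence $D^2=\delta^2+(\partial+h)^2=0$.
\end{proof}

We write $C(g,E)$ for the resulting total complex. It is functorial in $E$ and in the small extension. By Lemma \ref{lem:adm}(1), $C(g,\Omega)$ is a complex of free $A'$-modules whose reduction modulo $\m_{A'}$ is $C_0$. If $g$ is a geometric gluing, then $h=0$ and $C(g,\Omega)$ is its usual \v{C}ech-de Rham complex.

\subsection{Lifting de Rham classes}

The following piece of linear algebra will be used again in \S\ref{sec:mc}.

\begin{lemma}\label{lem:linear}
Let $(A,\mathfrak n)$ be a finite-dimensional graded commutative local $\comp$-algebra, and let $(C,D)$ be a dg $A$-module which is free over $A$. If every cocycle of $C/\mathfrak nC$ lifts to a cocycle of $C$, then $DC\cap\mathfrak n^kC=D(\mathfrak n^kC)$ for all $k$.
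\end{lemma}

\begin{proof}
Suppose that $Dx\in\mathfrak n^kC$ and $x\in\mathfrak n^iC$ with $i<k$. The image of $x$ in $(\mathfrak n^i/\mathfrak n^{i+1})\otimes C/\mathfrak nC$ is closed, so it equals $\sum a_\nu\otimes z_\nu$ with $a_\nu\in\mathfrak n^i$ and $z_\nu$ closed. Lift each $z_\nu$ to a cocycle $\tilde z_\nu$. Then $x-\sum a_\nu\tilde z_\nu$ lies in $\mathfrak n^{i+1}C$ and has the same differential as $x$. Repeat until $i=k$.
\end{proof}

Choose $\lambda$ in the interior of $Q_{\mathbb R}^\vee$ such that the weight $m\mapsto(m,\lambda)$ is injective on $\mathbf K$. List the elements of $Q$ as $m_0=0,m_1,m_2,\dots$ in order of increasing weight. Let $J_j$ be the ideal spanned by the $q^{m_i}$ with $i>j$, and put $A_j:=R/J_j$. Then $A_0=\comp$, and $A_j\to A_{j-1}$ is a small extension with kernel $\comp q^{m_j}$. The ideals $J_j$ are cofinal with the powers of $\m$.

\begin{lemma}[Key Lemma]\label{lem:key}
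Suppose that Assumption \ref{as:local} holds, and let $g$ be an almost gluing for $A_j\to A_{j-1}$. If $x\in C(g,\Omega)$ and $Dx=q^{m_j}y$ with $y\in C_0$, then $y\in DC_0$.
\end{lemma}

\begin{proof}
The ideal $J_j$ has finitely many monomial generators, all of larger weight than $q^{m_j}$. These inequalities persist at rational points near $\lambda$. So there is a primitive interior $n$ with $(m_i,n)>N:=(m_j,n)\geq1$ for all $i>j$. This gives a map $A_j\to B:=B_{n,N}$ sending $q^{m_j}$ to $q^N$. The base change $g_B$ is an almost gluing for $B\to B/(q^N)$, and the image of $x$ satisfies $Dx_B=q^Ny$.

Consider the chain maps
\[
C(g_B,\K[u])\longrightarrow C(g_B,\Omega)\longrightarrow C_0 .
\]
The composite is surjective, and we claim that its kernel is acyclic. Take a cocycle in the kernel, and consider its component of lowest \v{C}ech degree $s$. This component is $\partial$-closed, because $\delta$ and $h$ raise $s$. By Assumption \ref{as:local}(3) it equals $\partial z$ with $z$ in the kernel. Subtracting $(-1)^sDz$ increases $s$. As $s$ is bounded by the total degree, we reach zero after finitely many steps, which proves the claim.

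Hence every cocycle of $C_0$ lifts to a cocycle of $C(g_B,\K[u])$, and so to one of $C(g_B,\Omega)$. By Lemma \ref{lem:linear}, $q^Ny$ is a coboundary in $q^NC(g_B,\Omega)\cong C_0$.
\end{proof}

\subsection{Vanishing of the obstruction}

\begin{theorem}\label{thm:smoothing}
Suppose that Assumptions \ref{as:local} and \ref{as:hodge} hold.
\begin{enumerate}
\item Every geometric gluing $g$ over $A_j$ or $\hat R$ has a volume form, and every cocycle of $C_0$ lifts to a cocycle of $C(g,\Omega)$.
\item Every geometric gluing over ${}^kR$ extends to one over $\hat R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $g$ be a geometric gluing over $A_j$. Take a cocycle over $A_{j-1}$ with values in $\Omega^{\geq p}$, and lift it to a cochain $x$ over $A_j$ with values in $\Omega^{\geq p}$. Then $Dx=q^{m_j}y$ with $y\in F^pC_0$. By the Key Lemma and Assumption \ref{as:hodge}, $y=Dz$ with $z\in F^pC_0$. So $x-q^{m_j}z$ is a closed lift with values in $\Omega^{\geq p}$. Induction on $j$ gives both statements: take $p=d$ for the cocycle ${}^0\omega$, and $p=0$ for an arbitrary cocycle.

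(2) First let $g$ be an almost gluing for $A_j\to A_{j-1}$, with obstruction cocycle $o=q^{m_j}o'$. By (1), its reduction to $A_{j-1}$ has a volume form. Lift this form to a cochain $x\in C^0(g,\Omega^d)$. Then
\[
Dx=\delta x+hx=q^{m_j}y,\qquad y\in F^{d-1}C_0,
\]
and the component of $y$ in $\check C^2(\mathcal V,{}^0\Omega^{d-1})$ is $o'\con{}^0\omega$. By the Key Lemma and Assumption \ref{as:hodge}, $y$ is the differential of an element of $F^{d-1}C_0$ of total degree $d$. By (D1), this means that
\[
y=D(z+v\con{}^0\omega),\qquad z\in\check C^0(\mathcal V,{}^0\Omega^d),\quad v\in\check C^1(\mathcal V,\Theta).
\]
Comparing components in $\check C^2(\mathcal V,{}^0\Omega^{d-1})$ gives $o'=\delta v$.

Now consider the bases $R/(\m^{k+1}\cap J_j)$ for $j\geq0$. They start at ${}^kR$ and have limit $\hat R$. The $j$-th transition map is either the identity or a small extension with kernel $\comp q^{m_j}$. In the latter case it maps to $A_j\to A_{j-1}$, isomorphically on kernels. So the obstruction cocycle of any almost gluing for it is a coboundary, by the previous paragraph. Lemma \ref{lem:obs} finishes the proof.
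\end{proof}

This proves Theorem \ref{thm:A}, since the identity maps form a geometric gluing over ${}^0R$.

\section{Construction of the almost dgBV algebra}\label{sec:dgbv}

Assumptions \ref{as:local} and \ref{as:hodge} are not used in this section.

\subsection{Thom-Whitney complexes}

For an open set $W\subset X$, let $N_W$ be the set of nonempty finite sets $\sigma$ of indices $i$ with $U_i\subset W$. Put $U_\sigma=\bigcap_{i\in\sigma}U_i$. Let $\A^*(\sigma)$ be the algebra of polynomial forms on the simplex with vertex set $\sigma$, and let $\A^*_0(\sigma)$ consist of the forms whose restriction to the boundary is zero. For a sheaf $\F$ of vector spaces on $W$, the space $TW^r(W,\F)$ consists of the families
\[
x_\sigma\in\A^r(\sigma)\otimes\F(U_\sigma),\qquad\sigma\in N_W,
\]
such that $x_\sigma$ restricts to $x_\tau|_{U_\sigma}$ on each face $\tau$. Its differential is that of $\A^*$.

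We use two classical facts. First, a compatible family of polynomial forms on the proper faces of a simplex extends to the simplex \cite[Lemma 9.4]{GM}. Second, integration over simplices is a quasi-isomorphism from $TW^*(W,\F)$ to the \v{C}ech complex of $\F$ for the cover $\{U_i\subset W\}$ \cite{Whi,Dup}.

Put $TW_\alpha^{p,r}(W):=TW^r(W,\G^p_{\alpha,A})$. This is a dgBV algebra, with operators denoted by $\pdb_\alpha$ and $\Delta_\alpha$, and $TW^*(W,\Omega_{\alpha,A})$ is a module over it. All our operators act simplex by simplex through maps of sheaves, and we compare them as such. In this sense an element $v\in TW_\alpha^{-1,*}(W)$ is still determined by $[v,\cdot]$.

\begin{lemma}\label{lem:TW}
\begin{enumerate}
\item The $A$-modules $TW_\alpha^{p,r}(W)$ are free and compatible with base change.
\item For a sheaf $\F$ on $X$ and fixed $r$, the \v{C}ech complex $\prod TW^r(V_{\alpha_0\cdots\alpha_s},\F)$ is exact in degrees $s>0$.
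\item If $W$ is Stein, then $TW_\alpha^{p,*}(W)$ is a resolution of $\G^p_{\alpha,A}(W)$.
\end{enumerate}
Statements (1) and (3) also hold for $\Omega$.
\end{lemma}

\begin{proof}
For each simplex fix a linear operator $\epsilon$ extending forms from the boundary. By induction on the dimension of $\sigma$, the map $(x_\sigma)\mapsto(x_\sigma-\epsilon(x_\sigma|_{\partial\sigma}))$ is an isomorphism
\[
TW^r(W,\F)\cong\prod_{\sigma\in N_W}\A_0^r(\sigma)\otimes\F(U_\sigma).
\]
It is natural in $W$ and $\F$, so (1) follows from Lemma \ref{lem:adm}(1). It also splits the complex in (2) into a product over $\sigma$. The factor for $\sigma$ is the cochain complex, with constant coefficients, of the full simplex on the set $\{\alpha:\sigma\in N_{V_\alpha}\}$, and this has no higher cohomology. Finally, (3) follows from the integration quasi-isomorphism, Leray's theorem and Lemma \ref{lem:adm}(1).
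\end{proof}

\subsection{The gluing morphisms}

\begin{definition}\label{def:compatible}
A \emph{gluing morphism} is a map $g_{\alpha\beta}=\exp(v)\circ\psi$, where $\psi$ is admissible on $V_{\alpha\beta}$ and $v\in\m_ATW^{-1,0}_\alpha(V_{\alpha\beta})$. A \emph{compatible set} is a family $g$ of gluing morphisms with $g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma}$.
\end{definition}

Every geometric gluing is a compatible set. For a compatible set $g$, formula \eqref{eq:delta} makes
\[
C^s(g,TW^{p,r}):=\prod TW^{p,r}_{\alpha_0}(V_{\alpha_0\cdots\alpha_s})
\]
a complex. We let $PV^{p,r}$ be its $H^0$. Thus $PV$ consists of the families $(\varphi_\alpha)$ with $\varphi_\alpha=g_{\alpha\beta}\varphi_\beta$. We define $DR^{p,r}$ in the same way from $\Omega^p$. The operations $\wedge$, $[\cdot,\cdot]$, $\con$ and $\partial$ descend to these spaces, since gluing morphisms preserve them.

\begin{prop}\label{prop:glue}
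\begin{enumerate}
\item There is a compatible set $g$ over $\hat R$.
\item Any other one has the form $\exp(v_\alpha)\,g_{\alpha\beta}\exp(-v_\beta)$ with $v_\alpha\in\m\,TW_\alpha^{-1,0}(V_\alpha)$.
\item The complexes $C^*(g,TW^{p,r})$ and $\m\,C^*(g,TW^{p,r})$ are exact in positive degrees. At each order, ${}^kPV$ and ${}^kDR$ are free over ${}^kR$ and compatible with base change.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Start with the identity at order $0$. Gluing morphisms lift from ${}^{k-1}R$ to ${}^kR$, since both $v$ and $\psi$ do. The proof of Lemma \ref{lem:obs} applies with $TW^0(\cdot,\Theta)$ in place of $\Theta$, and now every $2$-cocycle is a coboundary by Lemma \ref{lem:TW}(2).

(2) Suppose that $g$ and $g'$ agree to order $k-1$. At order $k$ we have $g'_{\alpha\beta}=\exp(c_{\alpha\beta})g_{\alpha\beta}$ for a $1$-cocycle $c$ with values in $(\m^k/\m^{k+1})\otimes TW^0(\cdot,\Theta)$. By Lemma \ref{lem:TW}(2), $c_{\alpha\beta}=v_\alpha-v_\beta$. Lift the $v_\alpha$ to $\hat R$ and conjugate $g$ by their exponentials; it then agrees with $g'$ to order $k$. The product of these corrections converges $\m$-adically.

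(3) At order $k$ the complex $C^*=C^*(g,TW^{p,r})$ is free over ${}^kR$, and its reduction modulo $\m$ is exact in positive degrees. By induction on length, so is $C^*\otimes M$ for every finite ${}^kR$-module $M$. Exactness over $\hat R$ follows by successive approximation. Moreover the functor $M\mapsto H^0(C^*\otimes M)$ is exact, which gives freeness and base change as in Lemma \ref{lem:adm}(1). The same applies to $\Omega$.
\end{proof}

\subsection{The operators}

Fix a compatible set $g$ over $\hat R$. For $v\in\m\,TW^{-1,0}_\alpha$, the relations $[\pdb_\alpha,[v,\cdot]]=[\pdb_\alpha v,\cdot]$ and $[\pdb_\alpha,\Lie_v]=\Lie_{\pdb_\alpha v}$ give the usual gauge formula
\begin{equation}\label{eq:gauge}
\exp(v)\,\pdb_\alpha\exp(-v)=\pdb_\alpha+[w,\cdot],\qquad w=-\sum_{i\geq0}\frac{[v,\cdot]^i}{(i+1)!}\,\pdb_\alpha v .
\end{equation}
On forms it holds with $\Lie_w$ in place of $[w,\cdot]$. Admissible isomorphisms intertwine $\pdb_\beta$ and $\pdb_\alpha$, so $g_{\alpha\beta}\pdb_\beta g_{\alpha\beta}^{-1}=\pdb_\alpha+[w_{\alpha\beta},\cdot]$ for a unique $w\in\m\,C^1(g,TW^{-1,1})$. Uniqueness gives $w_{02}=w_{01}+g_{01}w_{12}$, that is, $\delta w=0$. By Proposition \ref{prop:glue}(3) we may choose
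\begin{equation}\label{eq:choice}
\mathfrak d\in\m\,C^0(g,TW^{-1,1})\ \text{ with }\ \delta\mathfrak d=-w,\qquad\text{and}\qquad\omega\in DR^{d,0}\ \text{ lifting }{}^0\omega .
\end{equation}

The operators $\pdb_\alpha+[\mathfrak d_\alpha,\cdot]$ and $\pdb_\alpha+\Lie_{\mathfrak d_\alpha}$ then glue to operators $\pdb$ on $PV$ and $DR$. Locally $\omega=e^{\mathfrak f_\alpha}\con\omega_\alpha$ with $\mathfrak f_\alpha\in\m\,TW_\alpha^{0,0}(V_\alpha)$, so $\con\omega:PV\to DR$ is bijective. We define $\Delta$, $\mathfrak l\in PV^{-1,2}$ and $\mathfrak y\in PV^{0,1}$ by
\[
(\Delta\varphi)\con\omega=\partial(\varphi\con\omega),\qquad\pdb^2=[\mathfrak l,\cdot],\qquad\pdb\omega=\mathfrak y\con\omega .
\]
Here $\mathfrak l$ exists locally, as $\pdb_\alpha\mathfrak d_\alpha+\half[\mathfrak d_\alpha,\mathfrak d_\alpha]$, and it is global because it is unique. For a variable $t$ of degree $0$ and $\varphi\in PV[[t]]$ of degree $0$, put
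\[
\MC(\varphi):=(\pdb+t\Delta)\varphi+\half[\varphi,\varphi]+\mathfrak l+t\mathfrak y .
\]

\begin{theorem}\label{thm:dgbv}
\begin{enumerate}
\item $(PV,\wedge,\Delta)$ is a BV algebra with bracket $[\cdot,\cdot]$, and $\pdb$ is a derivation of $\wedge$ and $[\cdot,\cdot]$. The elements $\mathfrak l$ and $\mathfrak y$ vanish modulo $\m$, and
\[
(\pdb+t\Delta+[\varphi,\cdot])^2=[\MC(\varphi),\cdot].
\]
In particular, $PV$ is an almost dgBV algebra.
\item The algebra obtained from another choice $(g',\mathfrak d',\omega')$ can be identified with $PV$, by the identity modulo $\m$ and preserving $\wedge$ and $[\cdot,\cdot]$, in such a way that
\[
\pdb'=\pdb+[a,\cdot],\qquad\Delta'=\Delta+[f,\cdot],\qquad\MC'(\varphi)=\MC(\varphi+a+tf)
\]
for some $a\in\m\,PV^{-1,1}$ and $f\in\m\,PV^{0,0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). By \eqref{eq:gauge}, the automorphisms $\exp(v_\alpha)$ of Proposition \ref{prop:glue}(2) carry a choice \eqref{eq:choice} for one compatible set to a choice for the other. So we may assume that $g'=g$. Then $a:=\mathfrak d'-\mathfrak d$ lies in $\ker\delta=PV$, and $\omega'=e^f\con\omega$ for some $f\in\m\,PV^{0,0}$. For degree reasons $\Delta f=[f,f]=0$, so \eqref{eq:exp} gives $\Delta'=e^{-f}\Delta e^f=\Delta+[f,\cdot]$. Squaring $\pdb'$ gives
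\[
\mathfrak l'=\mathfrak l+\pdb a+\half[a,a].
\]
Next apply $\pdb+\Lie_a$ to $e^f\con\omega$. Using \eqref{eq:cartan} and $\Lie_a\omega=\partial(a\con\omega)=(\Delta a)\con\omega$, we get
\[
\mathfrak y'=\mathfrak y+\Delta a+\pdb f+[a,f].
\]
Together these formulas say that $\MC'(\varphi)=\MC(\varphi+a+tf)$.

For (1) we work on $V_\alpha$. The same computation compares $(\pdb,\omega)$ with $(\pdb_\alpha,\omega_\alpha)$, for which the elements $\mathfrak l$ and $\mathfrak y$ are zero; now $a=\mathfrak d_\alpha$ and $f=\mathfrak f_\alpha$. So $\pdb$ and $\Delta$ differ from the operators of the dgBV algebra $TW_\alpha(V_\alpha)$ by inner derivations, and $\Delta^2=0$ because $\partial^2=0$. Furthermore
\[
\MC(\varphi)=(\pdb_\alpha+t\Delta_\alpha)\chi+\half[\chi,\chi],\qquad\chi=\varphi+\mathfrak d_\alpha+t\mathfrak f_\alpha .
\]
Hence $\MC(0)$ vanishes modulo $\m$, and $[\MC(\varphi),\cdot]=(\pdb_\alpha+t\Delta_\alpha+[\chi,\cdot])^2$, as in any dg Lie algebra.
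\end{proof}

\begin{remark}
These are the objects of \cite{CLM}. A gluing morphism is described there on each simplex as an exponential composed with some $\psi_{\alpha\beta,i}$, compatibly with faces; by Lemma \ref{lem:adm} this amounts to Definition \ref{def:compatible}. The elements $\mathfrak d_\alpha$, $\mathfrak f_\alpha$, $\mathfrak l$ and $\mathfrak y$ have the same names there. Replacing $v_\alpha$ by $\tau v_\alpha$ in Proposition \ref{prop:glue}(2), with $0\leq\tau\leq1$, gives the homotopy between two compatible sets which is part of \cite[Theorem 1.1]{CLM}.
\end{remark}

\section{The unobstructedness theorem}\label{sec:mc}

\subsection{Solving the Maurer-Cartan equation}

Let $\mathbb V$ be a finite-dimensional graded vector space, and let $T=\operatorname{Sym}(\mathbb V^\vee)$ have augmentation ideal $\mathbf I$. Put
\[
\I=\m+\mathbf I\subset R\otimes T,\qquad{}^kR_T=(R\otimes T)/\I^{k+1},\qquad{}^kPV_T={}^kPV\otimes_{{}^kR}{}^kR_T .
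\]
A \emph{Maurer-Cartan element of order $k$} is an element $\varphi\in\I\cdot{}^kPV_T[[t]]$ of total degree $0$ with $\MC(\varphi)=0$. By Theorem \ref{thm:dgbv}(1), it satisfies $(\pdb+t\Delta+[\varphi,\cdot])^2=0$.

\begin{theorem}\label{thm:mc}
Suppose that Assumptions \ref{as:local} and \ref{as:hodge} hold, and let $PV$ be defined by any choice $(g,\mathfrak d,\omega)$.
\begin{enumerate}
\item There is a solution of $\MC(\varphi)=0$ in $\m\,PV^{-1,1}\oplus t\,\m\,PV^{0,0}$.
\item Every Maurer-Cartan element of order $k-1$ lifts to one of order $k$.
\item Let $\xi\in{}^0PV[[t]]\otimes\mathbf I/\mathbf I^2$ have degree $0$ and satisfy $(\pdb+t\Delta)\xi=0$. Then there are compatible Maurer-Cartan elements of all orders $k\geq1$ which equal $\xi$ modulo $\m+\mathbf I^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:dgbv}(2), changing the choice translates the solutions by $a+tf$, which vanishes modulo $\m$. So it suffices to treat one choice. Using Theorem \ref{thm:smoothing}, we take $g$ to be a geometric gluing over $\hat R$, $\omega$ a volume form on it, and $\mathfrak d=0$. Then $\mathfrak l=\mathfrak y=0$, so $\varphi=0$ proves (1). Also $\xi$ is itself a Maurer-Cartan element of order $1$, so (3) follows from (2).

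Put $\mathbf d=\pdb+\Delta$. Contraction with $\omega$ identifies $({}^kPV,\mathbf d)$ with $({}^kDR,\pdb+\partial)$. Both this complex and $C(g,\Omega)$ over ${}^kR$ embed in the total \v{C}ech complex of the $TW^*(\cdot,{}^k\Omega_\alpha)$. In each fixed form degree $p$ the embeddings are quasi-isomorphisms, by Lemma \ref{lem:TW}(2) and (3) respectively. So they are filtered quasi-isomorphisms, and they commute with reduction modulo $\m$. Since ${}^kPV\to{}^0PV$ is surjective, Theorem \ref{thm:smoothing}(1) and Assumption \ref{as:hodge} give:
\begin{enumerate}
\item[(a)] every $\mathbf d$-cocycle of ${}^0PV$ lifts to a cocycle of ${}^kPV$, hence to one of ${}^kPV_T$;
\item[(b)] a $\mathbf d$-exact element of ${}^0PV^{\geq p,*}$ has a primitive in ${}^0PV^{\geq p,*}$.
\end{enumerate}

Now lift a Maurer-Cartan element of order $k-1$ to any $\varphi\in\I\cdot{}^kPV_T[[t]]$ of degree $0$. Then $O:=\MC(\varphi)$ has coefficients in $\I^k\cdot{}^kPV_T=(\I^k/\I^{k+1})\otimes{}^0PV$. By \eqref{eq:exp}, in ${}^kPV_T((t))$ we have
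\[
(\pdb+t\Delta)\big(te^{\varphi/t}\big)=e^{\varphi/t}\wedge O=O .
\]
Let $\rho$ act on $PV^{p,*}((t))$ as multiplication by $t^{-p}$. Then $\rho\circ(\pdb+t\Delta)=\mathbf d\circ\rho$, and $\rho$ identifies $PV[[t]]$ with the space of series $\sum_{j\geq0}x_jt^j$ such that $x_j\in PV^{\geq-j,*}$. Write $\rho(O)=\sum O_jt^j$. By the displayed equation, each $O_j$ is $\mathbf d$-exact in ${}^kPV_T$. By (a) and Lemma \ref{lem:linear}, it is exact in $(\I^k/\I^{k+1})\otimes{}^0PV$. By (b),
\[
O_j=\mathbf d\zeta_j\qquad\text{with }\ \zeta_j\in(\I^k/\I^{k+1})\otimes{}^0PV^{\geq-j,*}\ \text{ of degree }0 .
\]
Therefore $\zeta:=\rho^{-1}(\sum\zeta_jt^j)$ has no negative powers of $t$, and $(\pdb+t\Delta)\zeta=O$. Since $\I\zeta=0$, we conclude that $\MC(\varphi-\zeta)=0$.
\end{proof}

\subsection{From Maurer-Cartan elements to geometric gluings}

A \emph{classical Maurer-Cartan element} is an element $\phi\in\m\,PV^{-1,1}$ with $\pdb\phi+\half[\phi,\phi]+\mathfrak l=0$. The value at $t=0$ of the solution in Theorem \ref{thm:mc}(1) is an example. Two such elements $\phi,\phi'$ are \emph{gauge equivalent} if $\exp(\theta)$ conjugates $\pdb+[\phi,\cdot]$ to $\pdb+[\phi',\cdot]$ for some $\theta\in\m\,PV^{-1,0}$. The last statement is not needed for the existence of a smoothing, but it completes Theorem \ref{thm:C}. The argument is that of \cite[\S5.3]{CLM}.

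\begin{prop}\label{prop:back}
A classical Maurer-Cartan element over ${}^kR$ or $\hat R$ gives a geometric gluing over the same ring. Up to admissible automorphisms of the local models, this gluing depends only on its gauge equivalence class.
\end{prop}

\begin{proof}
The element $b=\mathfrak d_\alpha+\phi_\alpha$ satisfies $\pdb_\alpha b+\half[b,b]=0$. Its $\m$-adic leading term is therefore closed, and equals $\pdb_\alpha v$ for some $v$ by Lemma \ref{lem:TW}(3). By \eqref{eq:gauge}, conjugation by the exponential of a lift of $v$ removes this term. Iterating, we find an exponential $e_\alpha$ which conjugates $\pdb+[\phi,\cdot]$ to $\pdb_\alpha$ on $V_\alpha$. The compatible set $e_\alpha g_{\alpha\beta}e_\beta^{-1}$ then intertwines $\pdb_\beta$ and $\pdb_\alpha$.

By \eqref{eq:gauge} again, $\exp(v)$ commutes with $\pdb_\alpha$ only if $\pdb_\alpha v=0$, that is, only if $v$ is a section of $\G_\alpha^{-1}$. So the maps $e_\alpha g_{\alpha\beta}e_\beta^{-1}$ are admissible and form a geometric gluing. Suppose that $\phi'$ is gauge equivalent to $\phi$ via $\theta$, with corresponding exponentials $e'_\alpha$. Then $e'_\alpha\exp(\theta_\alpha)e_\alpha^{-1}$ commutes with $\pdb_\alpha$, so it is admissible. These automorphisms carry the first gluing to the second.
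\end{proof}

\end{document}
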